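\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SA}{\Sigma_{\mathbf A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimP}{\dim_{\rm P}}
\newcommand{\dimB}{\overline{\dim}_{\rm B}}

\title[Spectra of weighted Birkhoff averages]{Spectra of weighted Birkhoff averages by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Birkhoff averages of a continuous potential on an aperiodic irreducible subshift of finite type, weighted by a nonincreasing nonsummable sequence. B\'ar\'any, Rams and Shi proved that the weights never change the entropy spectrum, and that they either leave the level sets unchanged or give every nonempty level set full packing dimension. We give short, self-contained proofs of these results. The entropy spectrum is obtained by reassembling the words of a cover into a subset of the unweighted level set, and the packing spectrum by Baire's theorem. No invariant measure, ergodic theorem or regularity of the spectrum is used.
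\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$ and let $\phi\colon X\to\R$ be continuous. Multifractal analysis asks for the size of the level sets
$$
E_\phi(\alpha):=\Big\{x\in X:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(T^kx)=\alpha\Big\}
$$
as $\alpha$ runs through $L(\phi):=\{\alpha\in\R:E_\phi(\alpha)\ne\emptyset\}$. The subject goes back to the work of Besicovitch \cite{Be} and Eggleston \cite{Eg} on frequencies of digits. Continuous potentials were treated by Fan, Feng and Wu \cite{FFW} on mixing subshifts of finite type, and by Takens and Verbitskiy \cite{TV} for maps with specification.

Throughout, $\{s_n\}_{n\ge0}$ is a nonincreasing sequence of positive reals such that $S_n:=\sum_{k=0}^{n-1}s_k\to\infty$. The weighted level sets are
$$
E^s_\phi(\alpha):=\Big\{x\in X:\lim_{n\to\infty}\frac1{S_n}\sum_{k=0}^{n-1}s_k\phi(T^kx)=\alpha\Big\}.
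$$
The basic example is $s_n=1/(n+1)$, which gives the logarithmic averages; see \cite{KLP} for their role in topological dynamics. B\'ar\'any, Rams and Shi \cite{BRS} determined the Bowen topological entropy $\htop$, the Hausdorff dimension $\dimH$ and the packing (Tricot) dimension $\dimP$ of the sets $E^s_\phi(\alpha)$ on subshifts of finite type. The purpose of this note is to prove all their main results by elementary means.

\subsection{Main results}

As in \cite{BRS}, the weights have \emph{bounded asymptotic ratio} if
$$
\limsup_{n\to\infty}\frac{S_n}{ns_n}<\infty,
$$
and \emph{unbounded asymptotic ratio} otherwise. For a bounded real sequence $a=\{a_k\}_{k\geq0}$ we write
$$
M_n(a):=\frac1n\sum_{k=0}^{n-1}a_k,\qquad M^s_n(a):=\frac1{S_n}\sum_{k=0}^{n-1}s_ka_k.
$$
The four statements below are Theorem 1.1, Corollary 1.2 and Theorems 1.3 and 1.4 of \cite{BRS}.

\begin{thm}\label{thm:average}
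For every bounded sequence $a$, $M_n(a)\to\alpha$ implies $M_n^s(a)\to\alpha$.
\begin{enumerate}[{\bf (i)}]
\item If the asymptotic ratio is bounded, the converse also holds.
\item If it is unbounded, there is a bounded sequence $a$ such that $M^s_n(a)$ converges and $M_n(a)$ diverges.
\end{enumerate}
\end{thm}

Taking $a_k=\phi(T^kx)$ gives the following.

\begin{cor}\label{cor:bounded}
If the asymptotic ratio is bounded, then $E^s_\phi(\alpha)=E_\phi(\alpha)$ for all $X$, $T$, $\phi$ and $\alpha$ as above.
\end{cor}

From now on $(X,T)=(\SA,\sigma)$ is an aperiodic irreducible subshift of finite type with the metric of Section~\ref{sec:sft}, and $\phi\colon\SA\to\R$ is any continuous function.

\begin{thm}\label{thm:entropy}
For every $\alpha\in\R$ we have $\htop(E^s_\phi(\alpha))=\htop(E_\phi(\alpha))$.
\end{thm}

\begin{thm}\label{thm:packing}
Suppose that the asymptotic ratio is unbounded. Then $E^s_\phi(\alpha)=\emptyset$ for $\alpha\notin L(\phi)$, and
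$$
\dimP E^s_\phi(\alpha)=\htop(\SA)\quad\text{for }\alpha\in L(\phi).
$$
\end{thm}

In \cite{BRS}, Theorem~\ref{thm:entropy} is deduced from a theorem of Fan, Schmeling and Troubetzkoy \cite{FST} on H\"older potentials. The passage to continuous potentials requires the convergence of the approximating spectra, their concavity, a construction of ergodic measures, and a separate treatment of the endpoints of $L(\phi)$.

We never compute a spectrum. If the weighted averages of a point tend to $\alpha$, then its ordinary averages tend to $\alpha$ along a subsequence. So $E^s_\phi(\alpha)$ is covered by cylinders on which the ordinary average is close to $\alpha$. If the set is large, there must be many such cylinders of certain lengths, and concatenating them produces an equally large subset of $E_\phi(\alpha)$. This is Proposition~\ref{prop:main}. It treats all $\alpha$ at once and also gives the emptiness assertion of Theorem~\ref{thm:packing}.

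The statement of that proposition is not new. It can be derived from Bowen's entropy bound for points with a limit measure of small entropy \cite[Theorem 2]{Bo} together with the variational principle of \cite{FFW}; see also \cite{Ol,OW} for sets defined by accumulation points of averages. That route passes from words to invariant measures and back, and we use neither of the two theorems. The method of counting words and concatenating them is that of \cite{FFW}, the closest earlier argument. For our comparison it suffices to count along a subsequence of lengths, so the growth rate need not be shown to exist or be identified with an entropy.

For Theorem~\ref{thm:packing} we keep the idea of \cite{BRS}, which is to alter a point on long intervals of negligible weight. We choose these intervals in one step, and leave the beginning of each of them unaltered, which makes the error estimate immediate. The standard Baire category argument for packing dimension (see \cite[Chapter 3]{Fa}) then replaces the measure of maximal entropy and the Shannon--McMillan--Breiman theorem.

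\section{Properties of weighted averages}

The next lemma and Theorem~\ref{thm:average}(i) are classical applications of summation by parts; compare \cite[Theorem 14]{Ha}.

\begin{lem}\label{lem:abel}
Let $a$ be a bounded real sequence.
\begin{enumerate}[{\rm (a)}]
\item If $M_n(a)\to\alpha$, then $M^s_n(a)\to\alpha$.
\item If $M^s_n(a)\to\alpha$, then a subsequence of $M_n(a)$ tends to $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit $a$ from the notation. Summation by parts gives
$$
S_nM^s_n=\sum_{j=1}^{n-1}j(s_{j-1}-s_j)M_j+ns_{n-1}M_n.
$$
The coefficients on the right are nonnegative, and their sum is $S_n$ (take $a\equiv1$). The coefficient of each fixed $M_j$ is $o(S_n)$. Hence all accumulation points of $M^s_n$ lie in $[\liminf M_n,\limsup M_n]$, which proves (a). Since $M_{n+1}-M_n=(a_n-M_n)/(n+1)\to0$, every point of this interval is an accumulation point of $M_n$, which proves (b).
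\end{proof}

\begin{lem}\label{lem:intervals}
If the asymptotic ratio is unbounded, there are positive integers $n_k$ and $m_k=kn_k<n_{k+1}$, $k\ge1$, such that the set $I:=\bigcup_{k}[n_k,m_k)$ satisfies $M^s_n(\mathbf 1_I)\to0$.
\end{lem}

\begin{proof}
Put $m_0=0$ and $S_0=0$. As $S_n\to\infty$ and $\liminf ns_n/S_n=0$, we can choose successively $n_k>m_{k-1}$ with
$$
S_{m_{k-1}}+kn_ks_{n_k}\le S_{n_k}/k.
$$
For $n_k\le n<n_{k+1}$ the set $I\cap[0,n)$ lies in $[0,m_{k-1})\cup[n_k,m_k)$. Its total weight is at most the left-hand side, so $M^s_n(\mathbf 1_I)\le1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
The first assertion is Lemma~\ref{lem:abel}(a).

(i) We may assume $\alpha=0$. Then $B_n:=\sum_{k<n}s_ka_k=o(S_n)$, and hence also $\max_{j\le n}|B_j|=o(S_n)$. Since $1/s_j$ is nondecreasing,
$$
\Big|\sum_{k=0}^{n-1}a_k\Big|=\Big|\frac{B_n}{s_{n-1}}-\sum_{j=1}^{n-1}\Big(\frac1{s_j}-\frac1{s_{j-1}}\Big)B_j\Big|\le\frac{2}{s_n}\max_{j\le n}|B_j|=o\Big(\frac{S_n}{s_n}\Big)=o(n).
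$$

(ii) Take $a=\mathbf 1_I$ from Lemma~\ref{lem:intervals}. Then $M^s_n(a)\to0$, so by the first assertion $M_n(a)$ can only converge to $0$. But $M_{m_k}(a)\ge1-1/k$.
\end{proof}

\section{Entropy spectrum}

\subsection{Subshift of finite type}\label{sec:sft}

Let $\mathbf A$ be a $0$--$1$ matrix indexed by a finite alphabet, and let $\SA$ be the set of sequences $x=(x_j)_{j\ge0}$ with $\mathbf A_{x_j,x_{j+1}}=1$ for all $j$. It carries the left shift $\sigma$ and the metric $d(x,y)=e^{-\min\{j:x_j\ne y_j\}}$. We write $x|_n=x_0\cdots x_{n-1}$, and $\Sigma_{\mathbf A,n}$ for the set of all such words. For a word $w$ of length $|w|$, the cylinder $[w]$ consists of the points of $\SA$ that begin with $w$.

Being aperiodic and irreducible means that $\mathbf A^{r+1}$ has positive entries for some $r\ge1$. So for each pair of letters $a,b$ we can fix a word $c$ of length $r$ such that $acb$ is admissible. We call it the \emph{connector} from $a$ to $b$.

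We recall the standard descriptions of the dimensions of $Y\subset\SA$; see \cite{Bo,Tr,Fa}. The entropy $\htop(Y)$ and the dimension $\dimH Y$ both equal the infimum of the $t>0$ for which $Y$ has covers by cylinders $[w_i]$ with $\sum_ie^{-t|w_i|}$ arbitrarily small. If $N_n(Y)$ is the number of cylinders of length $n$ that meet $Y$, then
$$
\dimB Y=\limsup_{n\to\infty}\frac{\log N_n(Y)}{n},\qquad
\dimP Y=\inf\Big\{\sup_{i\in\N}\dimB Y_i:Y\subset\bigcup_{i\in\N}Y_i\Big\}.
$$
The $Y_i$ may be taken closed, as $N_n(\overline{Y_i})=N_n(Y_i)$. Finally,
$$
\htop(\SA)=\lim_{n\to\infty}\frac1n\log\#\Sigma_{\mathbf A,n}=\dimB\SA.
$$

\subsection{Continuous potentials}

Put $\Phi_n:=\sum_{j=0}^{n-1}\phi\circ\sigma^j$. By uniform continuity,
$$
v_n:=\sup\{|\phi(x)-\phi(y)|:x|_n=y|_n\}\to0.
$$
Therefore
\begin{equation}\label{eq:var}
x|_n=y|_n\quad\Longrightarrow\quad|\Phi_n(x)-\Phi_n(y)|\le v_1+\dots+v_n=o(n).
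\end{equation}
Let $Z_\phi(\alpha):=\{x\in\SA:\liminf_{n}|\Phi_n(x)/n-\alpha|=0\}$. By Lemma~\ref{lem:abel},
\begin{equation}\label{eq:incl}
E_\phi(\alpha)\subset E^s_\phi(\alpha)\subset Z_\phi(\alpha).
\end{equation}

\begin{prop}\label{prop:main}
If $Z_\phi(\alpha)\ne\emptyset$, then $E_\phi(\alpha)\ne\emptyset$ and $\dimH E_\phi(\alpha)\ge\dimH Z_\phi(\alpha)$.
\end{prop}

\begin{proof}
Replacing $\phi$ by $\phi-\alpha$, we assume $\alpha=0$. Let $Z:=Z_\phi(0)$, $D:=\dimH Z$ and
$$
W_n(\eps):=\{w\in\Sigma_{\mathbf A,n}:|\Phi_n|\le\eps n\text{ on }[w]\}.
$$

\emph{Step 1: counting.} We claim that for every $\eps>0$,
\begin{equation}\label{eq:many}
\#W_n(\eps)\ge e^{(D-\eps)n}\quad\text{for infinitely many }n.
\end{equation}
By \eqref{eq:var}, each $x\in Z$ has $x|_n\in W_n(\eps)$ for infinitely many $n$. As $Z\ne\emptyset$, this settles the case $D\le\eps$. It also shows that, for every $N$, the cylinders of the words in $\bigcup_{n\ge N}W_n(\eps)$ cover $Z$. If $D>\eps$ and \eqref{eq:many} failed, we would have
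$$
\sum_{n\ge N}\#W_n(\eps)\,e^{-(D-\eps/2)n}\to0\quad\text{as }N\to\infty,
$$
giving the contradiction $D\le D-\eps/2$.

\emph{Step 2: concatenating.} By \eqref{eq:many} there are $\eps_i\to0$ and $\ell_i\to\infty$ such that the sets $V_i:=W_{\ell_i}(\eps_i)$ satisfy $\#V_i\ge e^{(D-\eps_i)\ell_i}>0$. By repeating terms we may also assume $\ell_i=o(i)$: it is enough to repeat the $j$th pair $(\eps_j,\ell_j)$ of the original sequence $\ell_{j+1}^2$ times. Let $F\subset\SA$ be the compact nonempty set of all points
$$
x=w_1c_1w_2c_2\cdots,\qquad w_i\in V_i,
$$
where $c_i$ is the connector from the last letter of $w_i$ to the first letter of $w_{i+1}$.

Let $k=k(n)$ be the number of complete blocks $w_ic_i$ in $x|_n$; it does not depend on $x\in F$. Since $\ell_i\to\infty$, we have $k=o(n)$. Together with $\ell_i=o(i)$ and $\eps_i\to0$, this gives
\begin{equation}\label{eq:small}
0\le n-\sum_{i\le k}\ell_i\le(k+1)r+\ell_{k+1}=o(n),\qquad\sum_{i\le k}\eps_i\ell_i=o(n).
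\end{equation}
Hence, for $x\in F$,
$$
|\Phi_n(x)|\le\sum_{i\le k}\eps_i\ell_i+\|\phi\|_\infty\Big(n-\sum_{i\le k}\ell_i\Big)=o(n),
$$
that is, $F\subset E_\phi(0)$.

Let $\mu$ be the distribution of $x\in F$ when the words $w_i\in V_i$ are chosen independently and uniformly. The prefix $x|_n$ determines $w_1,\dots,w_k$, so by \eqref{eq:small}, uniformly in $x\in F$,
$$
\mu([x|_n])\le\prod_{i\le k}\frac1{\#V_i}\le\exp\Big(-\sum_{i\le k}(D-\eps_i)\ell_i\Big)=e^{-Dn+o(n)}.
$$
Thus for each $t<D$ there is $C$ with $\mu([w])\le Ce^{-t|w|}$ for all words $w$. Every cover of $F$ by cylinders $[u_j]$ then has $\sum_je^{-t|u_j|}\ge1/C$, and so $\dimH F\ge D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Proposition~\ref{prop:main}, the three sets in \eqref{eq:incl} are either all empty, or all nonempty and of the same Hausdorff dimension. Now recall that $\htop=\dimH$.
\end{proof}

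\begin{rem}
The same proof recovers the equality $\dimP E_\phi(\alpha)=\dimH E_\phi(\alpha)$ of \cite{FFW}. Take $\alpha=0\in L(\phi)$. By \eqref{eq:var}, the sets $\{x:x|_n\in W_n(\eps)\text{ for all }n\ge N\}$, $N\ge1$, cover $E_\phi(0)$. So $\dimP E_\phi(0)\le\limsup_n\frac1n\log\#W_n(\eps)$, and \eqref{eq:many} holds with $D=\dimP E_\phi(0)$. Step 2 then gives $\dimH E_\phi(0)\ge\dimP E_\phi(0)$, and the reverse inequality holds for every set. By Corollary~\ref{cor:bounded}, the packing and entropy spectra of the weighted averages therefore coincide when the asymptotic ratio is bounded.
\end{rem}

\section{Packing spectrum with unbounded asymptotic ratio}

Take $n_k$, $m_k=kn_k$ and $I=\bigcup_k[n_k,m_k)$ from Lemma~\ref{lem:intervals}, with $m_0=0$. We shall alter points only on the smaller set
$$
J:=\bigcup_{k\ge3}[2n_k,m_k).
$$

\begin{lem}\label{lem:alter}
If $y\in E^s_\phi(\alpha)$ and $x\in\SA$ agrees with $y$ outside $J$, then $x\in E^s_\phi(\alpha)$.
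\end{lem}

\begin{proof}
If $j\notin I$, then $m_{k-1}\le j<n_k$ for some $k\geq1$. The interval $[j,j+n_k)$ lies in $[m_{k-1},2n_k)$ and so misses $J$. Hence $|\phi(\sigma^jx)-\phi(\sigma^jy)|\le v_{n_k}$. It follows that, for all $j$,
$$
|\phi(\sigma^jx)-\phi(\sigma^jy)|\le2\|\phi\|_\infty\mathbf 1_I(j)+\delta_j,\qquad\text{where }\delta_j\to0.
$$
The weighted averages of the two terms on the right tend to $0$, by Lemmas~\ref{lem:intervals} and~\ref{lem:abel}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
If $E^s_\phi(\alpha)\ne\emptyset$, then $\alpha\in L(\phi)$ by \eqref{eq:incl} and Proposition~\ref{prop:main}.

Now let $\alpha\in L(\phi)$ and fix $y\in E_\phi(\alpha)\subset E^s_\phi(\alpha)$. The set $K$ of points of $\SA$ that agree with $y$ outside $J$ is compact, and $K\subset E^s_\phi(\alpha)$ by Lemma~\ref{lem:alter}. Consider any countable cover of $E^s_\phi(\alpha)$ by closed sets $Y_i$. By Baire's theorem, some $Y_i$ contains a nonempty set of the form $K\cap[w]$. Pick $z\in K\cap[w]$.

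Let $k$ be so large that $2n_k\ge|w|$ and $q_k:=m_k-2n_k-2r>0$. For $u\in\Sigma_{\mathbf A,q_k}$, overwrite the positions $[2n_k,m_k)$ of $z$ by $cuc'$, where $c$ and $c'$ are the appropriate connectors. The resulting point is still in $K\cap[w]$, and different words $u$ give different prefixes of length $m_k$. Since $q_k/m_k\to1$,
$$
\dimB Y_i\ge\lim_{k\to\infty}\frac{\log\#\Sigma_{\mathbf A,q_k}}{m_k}=\htop(\SA).
$$
The cover was arbitrary, so $\dimP E^s_\phi(\alpha)\ge\htop(\SA)$. The reverse inequality holds because $\dimB\SA=\htop(\SA)$.
\end{proof}

\end{document}
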